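\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}

\title[Slow blow-up by solving sideways]{Slow blow-up for the quintic wave
equation in $\R^3$:\\ a short proof by solving sideways}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krieger, Schlag and Tataru constructed energy solutions of
$u_{tt}-\Delta u=u^5$ in $\R^{1+3}$ that concentrate the ground state at the
rate $\lambda(t)=t^{-1-\nu}$, for any $\nu>\frac12$. We give an elementary,
self-contained proof of their theorem, valid for all $\nu>0$. We prescribe the
solution on the axis $r=0$ and use the radius as the evolution variable. One
contraction in a weighted supremum norm then produces the solution, both inside
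and outside the light cone. No corrected profile, spectral theory, modulation or
Strichartz estimate is needed. The same proof gives oscillating and arbitrarily
fast rates.
\end{abstract}

\maketitle

\section{Introduction}

Consider the focusing energy-critical wave equation
\begin{equation}\label{NLW}
\Box u:=u_{tt}-\Delta u=u^5,\qquad x\in\R^3,\quad r=|x|.
\end{equation}
Its energy space is $\cH=\dot H^1(\R^3)\times L^2(\R^3)$, and its energy is
\[
E(u,u_t)=\int_{\R^3}\Big(\tfrac12u_t^2+\tfrac12|\nabla u|^2-\tfrac16u^6\Big)\,dx .
\]
It has the stationary solutions
\[
W_\lambda(x)=\lambda^{1/2}W(\lambda r),\qquad W(R)=(1+R^2/3)^{-1/2},\qquad\lambda>0 .
\]
An \emph{energy solution} on $(0,T]$ is a distributional solution with
$(u,u_t)\in C((0,T];\cH)$ that belongs to $L^5_tL^{10}_x\cap L^8_{t,x}$ on
compact time intervals. Then $u^5\in L^1_tL^2_x$ on such intervals, so $u$
satisfies Duhamel's formula, by uniqueness for the linear wave equation. Thus
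this is the usual notion of solution. As in \cite{KST}, blow-up takes place as
$t$ decreases to $0$.

\begin{theorem}\label{main}
Let $\nu>0$ and $\lambda(t)=t^{-1-\nu}$. There are constants $C,T_0>0$ such that,
for every $T\in(0,T_0]$, equation \eqref{NLW} has a radial energy solution $u$ on
$(0,T]$ with the following properties for $0<t\le T$.
\begin{enumerate}
\item[(a)] Inside the light cone, $u=W_{\lambda(t)}+\eta$ with
\[
\int_{|x|<t}\big(\eta_t^2+|\nabla\eta|^2+\eta^6\big)\,dx\le Ct^{\nu}.
\]
\item[(b)] Outside the light cone,
\[
\int_{|x|\ge t}\big(u_t^2+|\nabla u|^2+u^6\big)\,dx\le CT^{\nu}.
\]
\item[(c)] $|E(u,u_t)-E(W,0)|\le CT^{\nu/2}$.
\item[(d)] The solution blows up precisely at $r=t=0$. Namely,
$u(t,0)=\lambda(t)^{1/2}$, and $u(t)$ has no limit in $\dot H^1$ as $t\to0$. On
the other hand, $u$ extends continuously to
$([0,T]\times\R^3)\setminus\{(0,0)\}$, and $(\nabla u,u_t)(t)$ converges in
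$L^2(|x|>\rho)$ as $t\to0$, for every $\rho>0$.
\end{enumerate}
\end{theorem}

Given $\delta>0$, choose $T$ so that $CT^\nu<\delta$. For $\nu>\frac12$ this gives
the main theorem of Krieger, Schlag and Tataru \cite[Theorem~1.1]{KST} in full.

\subsection*{Previous results}
The proof in \cite{KST} first builds approximate solutions of arbitrarily high
order, by alternating elliptic and self-similar corrections. It then develops the
distorted Fourier transform of $-\Delta-5W^4$, an operator with a negative
eigenvalue and a zero resonance, and proves a transference identity in order to
solve for the remainder. A further argument extends the solution outside the cone.

Krieger and Schlag \cite{KS} refined this method to reach all $\nu>0$. Donninger,
Huang, Krieger and Schlag \cite{DHKS} obtained the rates
$t^{-1-\nu}\exp(-\varepsilon_0\sin\log t)$ for $\nu>3$ and $|\varepsilon_0|$
small. They use only two corrections, at the price of a more delicate linear
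analysis.

Kadar \cite{Kadar} recently gave a construction in physical space. It covers all
$\nu>0$ inside the cone, allows several moving solitons, and includes a variant
with a rate of exponential type. It uses an approximate solution of infinite
order, and energy estimates with separate control of the kernel and of the
unstable mode. In dimension five, Jendrej \cite{Jendrej} constructed analogous
solutions by modulation, an energy-virial functional and compactness.

\subsection*{What is new}
The existence of these blow-up rates is due to \cite{KST,KS}. Our contribution is
the proof, given completely in Sections~\ref{sec:K}--\ref{sec:end}. It uses
d'Alembert's formula, the Minkowski and Sobolev inequalities, and the contraction
principle. It also gives the following extension, which to our knowledge is new.

\begin{theorem}\label{general}
Let $\nu,B>0$, and let $m\in C^2((0,1])$ be a positive function with
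\begin{equation}\label{hyp}
m(t)+t|m'(t)|+t^2|m''(t)|\le B\,t^{(1+\nu)/4}.
\end{equation}
Then Theorem~\ref{main} holds with $\lambda=m^{-4}$, and with $C,T_0$ depending
only on $\nu$ and $B$.
\end{theorem}

Since \eqref{hyp} is only an upper bound, it allows arbitrarily fast blow-up. It
also allows rates $t^{-1-\alpha(t)}$ in which $\alpha(t)$ has no limit, a
possibility left open in \cite{DHKS}. See Section~\ref{sec:rates}.

Our argument relies on radial symmetry and on the dimension being three. The
method of \cite{KST} also yields high-order expansions and additional Sobolev
regularity. These are not part of \cite[Theorem~1.1]{KST}, and we do not address
them.

\subsection*{The idea}
For radial $u$, the function $\psi=ru$ solves
$\psi_{rr}-\psi_{tt}=-\psi^5/r^4$. This is a wave equation in one space dimension,
so $r$ can serve as the evolution variable. We start from the axis with
$u(t,0)=\lambda(t)^{1/2}$. The blow-up rate is then part of the data, and the
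Cauchy data at time $T$ are part of the output. In the $r$ direction the potential
$5W_\lambda^4$ is a perturbation of Volterra type, and the spectrum of
$-\Delta-5W^4$ plays no role. Concretely, the potential is at most
$\frac{15}4r^{-2}$, while integrating twice a source that vanishes linearly at
$r=0$ gains a factor $\frac16r^2$. The iteration converges because
$\frac{15}4<6$.

Exchanging space and time in one dimension is a classical device, familiar in
control theory \cite{Zuazua,SZ}. Iteration in weighted supremum norms for
semilinear waves in $\R^3$ was used by John \cite{John}. Zero Cauchy data at $r=0$
are imposed in \cite{KST} on each successive correction of the approximate
solution. Here we impose them on the exact remainder.

\subsection*{Notation}
Throughout, $0<T\le1$, $\Sigma=(0,T]\times(0,\infty)$ and $R=\lambda(t)r$. We
identify functions of $(t,r)$ with radial functions of $(t,x)$. Constants,
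including those implicit in $\lesssim$ and $O(\cdot)$, may depend on $\nu$ but
never on $T$.

\section{The sideways solution operator}\label{sec:K}

For a function $F$ on $\Sigma$, and for $0\le t\le T$ and $r>0$, set
\[
KF(t,r)=\frac1{2r}\iint_{D(t,r)}F(\tau,s)\,d\tau\,ds,\qquad
D(t,r)=\{(\tau,s)\in\Sigma:\ |\tau-t|+s<r\}.
\]
Thus $D(t,r)$ is the part in $\Sigma$ of the characteristic triangle with apex
$(t,r)$ and base on the axis. We note that
\begin{equation}\label{triangle}
t-r<\tau+s<t+r\ \text{ on }D(t,r),\qquad |D(t,r)|\le r^2,\qquad
\iint_{D(t,r)}s\,d\tau\,ds\le\frac{r^3}3 .
\end{equation}
Let $Y=L^1\big((0,T);L^2(0,\infty)\big)$, with Lebesgue measure in both variables.

\begin{lemma}\label{linear}
Let $F\in Y$ and $v=KF$. Then $\Box v=-F/r$ in the sense of distributions on
$(0,T)\times\R^3$. Moreover $(v,v_t)\in C([0,T];\cH)$, and
$\|(v,v_t)(t)\|_{\cH}\lesssim\|F\|_Y$ for $0\le t\le T$.
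\end{lemma}

\begin{proof}
First let $F\in C_c^\infty((0,T)\times(0,\infty))$, extended by zero to $\R^2$.
Then
\[
\phi(t,r):=rv(t,r)=\frac12\int_0^r\int_{t-(r-s)}^{t+(r-s)}F(\tau,s)\,d\tau\,ds
=\frac12\int_0^T\int_{-\infty}^{r-|t-\tau|}F(\tau,s)\,ds\,d\tau .
\]
The first integral is d'Alembert's formula with $t$ and $r$ exchanged, so $\phi$
is smooth and $\phi_{rr}-\phi_{tt}=F$. For $0\le t\le T$, the function $\phi$
vanishes for small $r$ and is constant for large $r$. Hence $v$ is smooth on
$[0,T]\times\R^3$, $(v,v_t)\in C([0,T];\cH)$, and
$r\Box v=\phi_{tt}-\phi_{rr}=-F$.

The second integral gives
\[
\phi_r=\frac12\int_0^TF(\tau,r-|t-\tau|)\,d\tau,\qquad
\phi_t=\frac12\int_0^T\sgn(\tau-t)\,F(\tau,r-|t-\tau|)\,d\tau .
\]
By Minkowski's inequality, both have $L^2(dr)$ norm at most $\frac12\|F\|_Y$.
Since $r^2v_r^2=\phi_r^2-(\phi^2/r)_r$, we obtain
\[
\|(v,v_t)(t)\|_\cH^2=4\pi\int_0^\infty(\phi_r^2+\phi_t^2)\,dr\le2\pi\|F\|_Y^2 .
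\]
The general case follows by density, because
$|KF|\le\frac12r^{-1/2}\|F\|_Y$ and
$\|F/r\|_{L^1_tL^2_x}=\sqrt{4\pi}\,\|F\|_Y$.
\end{proof}

\section{The truncated ground state}\label{sec:U}

Put $Q(R)=RW(R)$ and
\[
P(t,r)=rW_{\lambda(t)}=\lambda(t)^{-1/2}Q(R).
\]
Since $Q'=W^3$ and $Q''=-RW^5$, we have
\begin{equation}\label{Q}
|Q|+R|Q'|+R^2|Q''|\lesssim\min(R,1).
\end{equation}
For $\lambda=t^{-1-\nu}$, the chain rule therefore gives
\begin{equation}\label{P}
|P|+r|P_r|+t|P_t|+t^2|P_{tt}|\lesssim t^{(1+\nu)/2}\min(R,1).
\end{equation}
Also, the length scale $\mu=1/\lambda$ satisfies
\begin{equation}\label{mu}
\mu(t)+t|\mu'(t)|\lesssim t^{1+\nu}.
\end{equation}
From now on we use only that $\lambda$ is positive, of class $C^2$, and satisfies
\eqref{P} and \eqref{mu}.

Fix a smooth function $\chi_0:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to
$0$ on $[2,\infty)$. Define
\[
\chi(t,r)=\chi_0(r/t),\qquad U=\chi\,W_{\lambda(t)},\qquad G=r(\Box U-U^5).
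\]
Since $(1+R^2/3)^2\ge\max(4R^2/3,\,R^4/9)$,
\begin{equation}\label{potential}
5r^2U^4\le5r^2W_{\lambda(t)}^4=\frac{5R^2}{(1+R^2/3)^2}
\le\min\Big(\frac{15}4,\frac{45}{R^2}\Big).
\end{equation}
Using $rU=\chi P$ and $-P_{rr}=W_{\lambda(t)}^4P$, we compute
\[
G=(\chi P)_{tt}-2\chi_rP_r-\chi_{rr}P+(\chi-\chi^5)W_{\lambda(t)}^4P .
\]
The derivatives of $\chi$ of order $j\ge1$ are $O(t^{-j})$. They and
$\chi-\chi^5$ are supported in $t\le r\le2t$, where $W_{\lambda(t)}^4\le t^{-2}$
by \eqref{potential}. Hence \eqref{P} gives
\begin{equation}\label{G}
|G|\lesssim t^{(\nu-3)/2}\min(R,1)\,\one_{\{r\le2t\}} .
\end{equation}

\section{The contraction}\label{sec:fix}

We look for a solution $u=U+KF$ with $F\in Y$. By Lemma~\ref{linear},
$\Box u=U^5+(G-F)/r$. So $u$ solves \eqref{NLW} if
\begin{equation}\label{fixed}
F=\Phi(F):=G-r\big[(U+KF)^5-U^5\big].
\end{equation}
We solve this equation using the following weight on $\Sigma$:
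\begin{equation}\label{weight}
\omega(t,r)=\min(R,30)\cdot(t+r)^{-3/2}\cdot\min(t+r,T)^{\nu/2}.
\end{equation}
If $r\le2t$, then $t+r\le3t$ and $\min(t+r,T)\ge t$. So \eqref{G} implies
\begin{equation}\label{A}
|G|\le A\,\omega
\end{equation}
for a constant $A$ independent of $T$.

\begin{lemma}\label{key}
If $T$ is small enough, then on $\Sigma$
\[
K\omega\le9\,r\omega\quad\text{where }R\ge30,\qquad\qquad
K\omega\le\tfrac15\,r\omega\quad\text{where }R\le30 .
\]
\end{lemma}

\begin{proof}
Fix $(t,r)\in\Sigma$ and write $D=D(t,r)$. By \eqref{triangle}, the third factor
in \eqref{weight} is no larger on $D$ than at $(t,r)$.

Suppose $R\ge30$. Then the same is true of the first factor, so it suffices to
show that
\[
J:=\frac12\iint_D(\tau+s)^{-3/2}\,d\tau\,ds\le9r^2(t+r)^{-3/2}.
\]
If $r\le t/2$, this follows from $\tau+s>t-r\ge(t+r)/3$ and $|D|\le r^2$. If
$r\ge t/2$, then $t+r\le3r$, and integrating in $\sigma=\tau+s$ gives
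\[
J\le\frac12\int_0^{t+r}\sigma^{-3/2}\,\sigma\,d\sigma=(t+r)^{1/2}
\le9r^2(t+r)^{-3/2}.
\]

Suppose $R\le30$, that is, $r\le30\mu(t)$. For $(\tau,s)\in D$, \eqref{mu} gives
\[
r\lesssim T^\nu t,\qquad|\mu(\tau)-\mu(t)|\lesssim T^\nu r\lesssim T^\nu\mu(t).
\]
Hence $(\tau+s)/(t+r)$ and $\lambda(\tau)/\lambda(t)$ are both $1+O(T^\nu)$. The
first factor in \eqref{weight} equals $\lambda(t)r$ at $(t,r)$, and is at most
$\lambda(\tau)s$ at $(\tau,s)$. So, for small $T$,
\[
\omega(\tau,s)\le\frac65\cdot\frac sr\,\omega(t,r)\qquad\text{on }D .
\]
By \eqref{triangle},
\[
K\omega(t,r)\le\frac1{2r}\cdot\frac6{5r}\cdot\frac{r^3}3\,\omega(t,r)
=\frac r5\,\omega(t,r).\qedhere
\]
\end{proof}

\begin{lemma}\label{contraction}
If $T$ is small enough, then \eqref{fixed} has a continuous solution $F$ on
$\Sigma$ with $|F|\le5A\omega$.
\end{lemma}

\begin{proof}
Put $\|F\|=\sup_\Sigma|F|/\omega$. The continuous real functions on $\Sigma$ with
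$\|F\|\le5A$ form a complete metric space $X$. Let $F\in X$. Since $\omega$ is
integrable on bounded subsets of $\Sigma$, the function $KF$ is continuous on
$[0,T]\times(0,\infty)$. So $\Phi(F)$ is continuous on $\Sigma$. By
Lemma~\ref{key},
\begin{equation}\label{pointwise}
|KF|\le45A\,r\omega\lesssim T^{\nu/2}\,r\,(t+r)^{-3/2}.
\end{equation}
In particular $r^{1/2}|KF|\lesssim T^{\nu/2}$. Also $0\le r^{1/2}U\le1$ by
\eqref{potential}. Therefore
\[
5r^2(U+KF)^4\le5r^2U^4+C_1T^{\nu/2},
\]
with $C_1$ independent of $T$ and $F$. For $F_1,F_2\in X$, the mean value theorem
now gives
\[
\frac{|\Phi(F_1)-\Phi(F_2)|}{\omega}
\le\big(5r^2U^4+C_1T^{\nu/2}\big)\,\frac{K\omega}{r\omega}\,\|F_1-F_2\| .
\]
By \eqref{potential} and Lemma~\ref{key},
\[
5r^2U^4\,\frac{K\omega}{r\omega}\le
\begin{cases}
\frac{15}4\cdot\frac15=\frac34&\text{if }R\le30,\\[3pt]
\frac{45}{900}\cdot9=\frac9{20}&\text{if }R\ge30.
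\end{cases}
\]
Take $T$ so small that $9C_1T^{\nu/2}\le\frac1{20}$. Then
$\|\Phi(F_1)-\Phi(F_2)\|\le\frac45\|F_1-F_2\|$. Since $\Phi(0)=G$, \eqref{A} gives
$\|\Phi(F)\|\le A+\frac45\cdot5A=5A$ for $F\in X$. Thus $\Phi$ is a contraction of
$X$ into itself, and it has a fixed point.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:end}

Let $F$ be given by Lemma~\ref{contraction}, and set $v=KF$ and $u=U+v$.

\subsection*{The size of $F$}
Let $\gamma=\frac12\min(\nu,1)$ and $\rho>0$. We have
$\min(\sigma,\rho)^{\nu/2}\le\rho^{\nu/2-\gamma}\sigma^\gamma$ for $\sigma>0$, and
$\|(\tau+s)^{\gamma-3/2}\|_{L^2_s(0,\infty)}\le\tau^{\gamma-1}$. Hence
\[
\int_0^\rho\big\|(\tau+s)^{-3/2}\min(\tau+s,\rho)^{\nu/2}\big\|_{L^2_s(0,\infty)}\,d\tau
\le\rho^{\nu/2-\gamma}\int_0^\rho\tau^{\gamma-1}\,d\tau=\frac{\rho^{\nu/2}}\gamma .
\]
Since $|F|\le5A\omega$, the choices $\rho=T$ and $\rho=2t$ give
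\begin{equation}\label{Y}
\|F\|_Y\lesssim T^{\nu/2},\qquad
\|F\,\one_{\{\tau+s<2t\}}\|_Y\lesssim t^{\nu/2}.
\end{equation}

\subsection*{The function $u$ is an energy solution}
By \eqref{Y}, Lemma~\ref{linear} and \eqref{fixed}, $u$ solves \eqref{NLW} in the
sense of distributions on $(0,T)\times\R^3$, and
\begin{equation}\label{v}
(v,v_t)\in C([0,T];\cH),\qquad\|(v,v_t)(t)\|_\cH\lesssim T^{\nu/2}.
\end{equation}
The function $U$ is $C^2$ on $(0,T]\times\R^3$ and vanishes for $r\ge2t$. So
$(u,u_t)\in C((0,T];\cH)$. By \eqref{pointwise}, $|v|\lesssim(t+r)^{-1/2}$. Hence
$u(t)$ is bounded in $L^8(\R^3)\cap L^{10}(\R^3)$ on compact subintervals of
$(0,T]$. Thus $u$ is an energy solution.

\subsection*{Proof of (a)}
In the cone $U=W_{\lambda(t)}$, so $\eta=v$. Fix $t$, and let
$\tilde v=K(F\,\one_{\{\tau+s<2t\}})$. By \eqref{triangle}, $v=\tilde v$ at all
points $(t',r)$ with $t'+r<2t$. These points form a neighborhood of
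$\{t\}\times\{|x|<t\}$ in $[0,T]\times\R^3$. By Lemma~\ref{linear} and \eqref{Y},
$\|(\tilde v,\tilde v_t)(t)\|_\cH\lesssim t^{\nu/2}$. Together with Sobolev's
inequality $\|\tilde v(t)\|_{L^6}\lesssim\|\nabla\tilde v(t)\|_{L^2}$, this
proves~(a).

\subsection*{Proof of (b)}
For $t\le r\le2t$, the formula $U=\chi P/r$ and \eqref{P} give
\[
|U|+t|U_t|+t|U_r|\lesssim t^{(\nu-1)/2}.
\]
Since $U=0$ for $r\ge2t$, it follows that
$\int_{|x|\ge t}(U_t^2+|\nabla U|^2+U^6)\,dx\lesssim t^\nu$. Now (b) follows from
\eqref{v} and Sobolev's inequality.

\subsection*{Proof of (c)}
By \eqref{P},
\begin{equation}\label{tails}
\int_{|x|<t}|\partial_tW_{\lambda(t)}|^2\,dx
+\int_{|x|\ge t}|\nabla W_{\lambda(t)}|^2\,dx
=4\pi\int_0^tP_t^2\,dr+4\pi\int_t^\infty\Big(P_r-\frac Pr\Big)^2dr
\lesssim t^\nu .
\end{equation}
With (a) and (b), this gives
$\|(u,u_t)(t)-(W_{\lambda(t)},0)\|_\cH\lesssim T^{\nu/2}$. The norm and the energy
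of $(W_\lambda,0)$ do not depend on $\lambda$, and $E$ is Lipschitz on bounded
subsets of $\cH$. This proves~(c).

\subsection*{Proof of (d)}
We saw that $v$ is continuous on $[0,T]\times(0,\infty)$. By \eqref{pointwise}, it
extends continuously by $0$ to the points $(t,0)$ with $t>0$. So
$u(t,0)=\lambda(t)^{1/2}$. Since $u=v$ for $r\ge2t$, the solution extends
continuously to every point other than $(0,0)$. For the same reason, \eqref{v}
shows that $(\nabla u,u_t)(t)$ converges in $L^2(|x|>\rho)$ as $t\to0$. Finally,
(a) and \eqref{tails} give
\[
\lim_{t\to0}\int_{|x|<t}|\nabla u(t)|^2\,dx=\int_{\R^3}|\nabla W|^2\,dx>0 .
\]
If $u(t)$ converged in $\dot H^1$, this limit would be zero. This proves (d) and
completes the proof of Theorem~\ref{main}. \qed

\medskip
Since $|v|\lesssim t^{-1/2}\lesssim t^{\nu/2}\lambda(t)^{1/2}$, the proof also
shows that $\|u(t)\|_{L^\infty}=(1+O(t^{\nu/2}))\,\lambda(t)^{1/2}$ for every
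$\nu>0$.

\section{Other rates}\label{sec:rates}

\begin{proof}[Proof of Theorem~\ref{general}]
We only have to check \eqref{P} and \eqref{mu}, with constants now depending on
$B$ as well. We have $\mu=m^4$ and $\mu'=4m^3m'$, so \eqref{mu} follows from
\eqref{hyp}. Next, $P=m^2Q(R)$ with $R=r/m^4$. Writing $Q_1=2Q-4RQ'$, we find
\[
rP_r=m^2RQ',\qquad P_t=mm'Q_1,\qquad
P_{tt}=\big((m')^2+mm''\big)Q_1-4(m')^2RQ_1' .
\]
So \eqref{P} follows from \eqref{hyp} and \eqref{Q}.
\end{proof}

\subsection*{Oscillating rates}
Suppose that $m\lesssim t^{(1+\nu)/4}$, and that $\log m$ has bounded first and
second derivatives as a function of $\log t$. Then
$t|m'|+t^2|m''|\lesssim m$, so \eqref{hyp} holds. This covers the rates
$\lambda=t^{-1-\nu}\exp(-\varepsilon_0\sin\log t)$ of \cite{DHKS}, now for all
$\nu>0$ and all $\varepsilon_0\in\R$. With $\nu=1$, it also covers
\[
\lambda(t)=t^{-1-\alpha(t)},\qquad\alpha(t)=2+\sin\log(1-\log t),
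\]
where $\alpha(t)$ oscillates between $1$ and $3$ as $t\to0$.

\subsection*{Arbitrarily fast rates}
Let $g:(0,1]\to(0,\infty)$ be any continuous function. The function
$h(t)=\min_{[t,1]}g^{-1/4}$ is positive, continuous, nondecreasing and bounded. So
$m(t)=\int_0^t(t-\tau)h(\tau)\,d\tau$ satisfies \eqref{hyp} with $\nu=7$, and
$m\le h\le g^{-1/4}$. Theorem~\ref{general} then gives a blow-up solution, bounded
in $\cH$, with rate $\lambda(t)\ge g(t)$.

\begin{thebibliography}{9}

\bibitem{DHKS}
R.~Donninger, M.~Huang, J.~Krieger and W.~Schlag,
\emph{Exotic blowup solutions for the $u^5$ focusing wave equation in $\R^3$},
Michigan Math. J. \textbf{63} (2014), 451--501. arXiv:1212.4718.

\bibitem{Jendrej}
J.~Jendrej,
\emph{Construction of type II blow-up solutions for the energy-critical wave
equation in dimension 5},
J. Funct. Anal. \textbf{272} (2017), 866--917. arXiv:1503.05024.

\bibitem{John}
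F.~John,
\emph{Blow-up of solutions of nonlinear wave equations in three space dimensions},
Manuscripta Math. \textbf{28} (1979), 235--268.

\bibitem{Kadar}
I.~Kadar,
\emph{Smooth finite time singularity formation without quantization},
preprint (2026). arXiv:2603.14985.

\bibitem{KS}
J.~Krieger and W.~Schlag,
\emph{Full range of blow up exponents for the quintic wave equation in three
dimensions},
J. Math. Pures Appl. \textbf{101} (2014), 873--900. arXiv:1212.3795.

\bibitem{KST}
J.~Krieger, W.~Schlag and D.~Tataru,
\emph{Slow blow-up solutions for the $H^1(\R^3)$ critical focusing semilinear wave
equation},
Duke Math. J. \textbf{147} (2009), 1--53. arXiv:math/0702033.

\bibitem{SZ}
Y.~Sara\c{c} and E.~Zuazua,
\emph{Sidewise control of 1-d waves} (2021). arXiv:2101.00473.

\bibitem{Zuazua}
E.~Zuazua,
\emph{Exact controllability for semilinear wave equations in one space dimension},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{10} (1993), 109--129.

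\end{thebibliography}

\end{document}
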